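# Selection of the heaviest particles and logarithmic segregation in the collapse of self-gravitating Brownian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical collapse of self-gravitating Brownian particles in dimension $d\ge3$, with a discrete or continuous spectrum of masses and friction coefficients. The initial densities are radially decreasing and carry an inward flux, which includes all uniform states. We prove that the total density is comparable to $(r^2+t_c-t)^{-1}$, where $t_c$ is the collapse time. If the heaviest particles also have the smallest friction, they take over the core and the total density converges to the explicit one-species profile. Every other species then diverges with an exponent $\alpha<2$, given by a principal eigenvalue. For a continuous spectrum with a power-law edge, the mass deficit in the core follows a Gamma law of width $1/|\ln(t_c-t)|$, and the densities of the species acquire logarithmic factors whose exponents we determine. The results apply equally to chemotactic populations sharing one attractant.

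## 1 Introduction

An overdamped Brownian gas subject to its own gravity obeys the Smoluchowski–Poisson system [1,2]. The same equations describe cells attracted by a rapidly diffusing chemical that they secrete [3]. At low temperature, the central density becomes infinite in a finite time.

For one species in $d\ge3$, much is known about this collapse. There is an explicit self-similar solution [4,1,2], whose stability was established in [5] for $d=3$; see [6] for other dimensions and profiles. Convergence to some self-similar profile was obtained under various hypotheses in [7,8]. For radially decreasing densities, Souplet and Winkler [9] proved the bound $\rho\le Cr^{-2}$. Chabi and Souplet [10] proved that the collapse is asymptotically self-similar when $3\le d\le9$. For $d\ge10$, they leave open whether an inward flux forces the self-similar rate. The convergence proofs in [7,8,10] count intersections between solutions, a method that is not available for systems.

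Mixtures were studied by Sopik, Sire and Chavanis [11]. They assumed that one species dominates a self-similar collapse, and found that another species is then slaved to it with a non-universal exponent $\alpha<2$. They computed $\alpha$ perturbatively and tested this picture numerically. They left the continuous spectrum open, conjecturing that the heaviest particles would scale like a single species and the lighter ones with mass-dependent exponents. The rigorous results that we know for mixtures concern the plane, where radial blow-up of two species is simultaneous [12], or criteria for blow-up in higher dimensions [13].

In this paper, we derive the scenario of [11] from the evolution equations and solve the continuous case. We assume neither self-similarity nor closeness to a special solution. In Sec. 2, we present the model and its monotonicity properties. In Sec. 3, we obtain the collapse rate of an arbitrary mixture (Theorem 1). For one species in a ball, with smooth positive data, this answers the question of [10, Remark 3.1(ii)]. In Sec. 4, we prove the selection of the heaviest particles and identify all the profiles (Theorem 2). In Sec. 5, we show that the power laws are exact for a finite mixture, whereas the conjecture of [11] holds only up to logarithmic factors, which we compute (Theorem 3).

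## 2 The multi-species Smoluchowski–Poisson system

### 2.1 Discrete and continuous spectra

A species is a pair $j=(m,b)$, where $m$ is the particle mass and $b$ is the inverse friction coefficient. It belongs to $K=[m_0,1]\times[b_0,1]$, with $m_0,b_0>0$. We set $a=b/m$ and denote the species $(1,1)$ by $*$. The parameters of [11] are $\mu=1/m$ and $\zeta=b$.

The spectrum is a probability measure $\nu$ on $K$. In suitable units,

$$\partial_t\rho_j=\nabla\cdot(a\nabla\rho_j+b\rho_j\nabla\Phi),\qquad \nabla^2\Phi=\rho=\int\rho_j\,d\nu, \tag{1}$$

in a ball of radius $R$ in dimension $d\ge3$, with no flux through the wall. For a finite mixture, $\nu$ is a sum of Dirac masses. Species outside the support of $\nu$ are test particles.

Throughout, the initial densities are radial, smooth and positive, depend continuously on $j$ in $C^2$, and satisfy

$$0\le-\rho_j'\le m\rho_j\Phi'. \tag{2}$$

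Thus they decrease outwards and their flux points inwards. Uniform densities satisfy (2) at every temperature. For a finite mixture, data for the test particles can be supplied by convex interpolation of $m^{-1}\ln\rho_j$.

The classical solution exists as long as $\rho$ stays bounded. We assume that it collapses at a finite time $t_c$; Sec. 3.2 shows that this happens at low temperature. The constants $c,C>0$ may depend on the solution but not on $j$, and $\asymp$ denotes equality up to such constants.

### 2.2 Monotonicity properties

We introduce

$$s_j=r^{-d}\int_0^r\rho_j\,y^{d-1}dy,\qquad s=\int s_j\,d\nu,\qquad g_j=-\frac{\rho_j'}{r\rho_j},\qquad V_j=bs-ag_j .$$

Then $\Phi'=rs$, $\rho_j=rs_j'+ds_j$, and $rV_j$ is the inward velocity. We write $\Delta=\partial_r^2+(d+1)r^{-1}\partial_r$ and regard all functions as radial functions on $\mathbb R^{d+2}$. Since $\Delta s_j=-\rho_jg_j$, Eq. (1) gives

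$$\partial_ts_j=a\Delta s_j+bs\rho_j=\rho_jV_j,\qquad \partial_t\ln\rho_j=rV_j'+dV_j-r^2g_jV_j, \tag{3}$$

with $s_j(R,t)$ constant. The functions $u_j=\rho_jg_j$ and $w_j=\rho_jV_j$ satisfy

$$\partial_tu_j=a\Delta u_j+bs\,ru_j'+b(2s+rs'+\rho)u_j+b\rho_j\int u_k\,d\nu,$$

$$\partial_tw_j=a\Delta w_j+bs\,rw_j'+dbs\,w_j+b\rho_j\int w_k\,d\nu .$$

On the wall, $u_j=ms\rho_j>0$ and $w_j=0$. Both systems are cooperative, so the maximum principle preserves (2). Consequently, $\rho_j$ and $s_j$ are non-increasing in $r$, and

$$0\le g_j\le ms,\qquad 0\le V_j\le s,\qquad \rho_j\le ds_j,\qquad 0\le\partial_ts_j\le d\,s\,s_j . \tag{4}$$

With $B=\int b\rho_j\,d\nu$, we also have

$$m_0^{-1}\Delta s+sB\le\partial_ts\le sB,\qquad b_0\rho\le B\le\rho . \tag{5}$$

Differentiating (3) gives two equations of the same form:

$$\partial_tg_j=a\Delta g_j+\frac1r(r^2V_jg_j)'+b\int\rho_kg_k\,d\nu, \tag{6}$$

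$$\partial_tV_j=a\Delta V_j-\frac ar(r^2g_jV_j)'+b\int\rho_kV_k\,d\nu . \tag{7}$$

Finally, we set

$$\lambda=s(0,t)^{-1/2},\qquad r_0=\sqrt{2(t_c-t)},\qquad x=r/r_0,\qquad \tau=-\ln r_0 .$$

By (4), $\lambda$ decreases to zero and $d(\lambda^2)/dt\ge-d$. Hence $\lambda\le Cr_0$.

### 2.3 Local estimates

The system is invariant when lengths are divided by $\ell$, times are divided by $\ell^2$, and $\rho_j,s_j,g_j,V_j$ are multiplied by $\ell^2$. Consider a rescaled solution in a backward cylinder, over a ball or an annulus, on which $s$ is bounded. Let $f_j$ denote either $g_j$ or $V_j$, and put $F=\int\rho_jf_j\,d\nu$. We need three facts.

*Regularity.* On smaller cylinders, $s$, $g_j$, $V_j$ and all their derivatives are bounded, as are the derivatives of $\ln\rho_j$. Indeed, $s_j$ solves a linear equation with bounded coefficients. By (4) and the monotonicity of $r^ds_j$, its values in a backward neighbourhood of a point are bounded by a constant times its value at that point. Interior estimates [14], integration over $j$ and iteration then bound the derivatives of $s$. We next apply interior estimates to (6), whose source is $-b\Delta s$, and use (3).

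*Spreading of positivity.* The Green function of a uniformly parabolic operator with bounded smooth coefficients has a positive lower bound on compact sets, at separated times [15]. Hence, for a compact set $Q$ and an interior point $P$ at a later time, Eqs. (6) and (7) give

$$f_j(P)\ge c\int_Q(f_j+F). \tag{8}$$

*Degeneration.* Take a sequence of rescaled solutions with $s$ locally bounded for $t\le0$, in the whole space or away from the origin. Suppose that $F(P_n)\to0$, where the points $P_n$ lie at time $0$ in a compact part of this region. Fix a point $P_0$ of the region at time $0$ and set $d\nu_n=\rho_j(P_0)\,d\nu$.

Then there are sets $G_n\subset K$ with $\nu_n(K\setminus G_n)\to0$ such that $f_j\to0$ in $C^\infty_{\rm loc}$, uniformly for $j\in G_n$. To see this, note that $\int f_j(P_n)\,d\nu_n\to0$. Chebyshev's inequality gives sets $G_n$ on which $f_j(P_n)\to0$ uniformly, and (8) and regularity give the claim. Along a subsequence, $s$ converges locally and $\nu_n$ converges weakly to a measure $\nu_\infty$.

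## 3 The collapse rate of an arbitrary mixture

**Theorem 1.** *For every spectrum $\nu$ on $K$,*

$$\frac{c}{r^2+t_c-t}\le\rho(r,t)\le\frac{C}{r^2+t_c-t},\qquad 0\le r\le R,\quad 0\le t<t_c .$$

We must exclude two degenerate behaviours of the core: a flat density, for which $g_j\simeq0$, and a quasi-equilibrium, for which $V_j\simeq0$. In each case, we show that the small quantity would have to grow.

### 3.1 The core is not flat

We claim that, for each $L$ and for $t$ close to $t_c$,

$$g_j\ge c_L\lambda^{-2}\qquad(r\le L\lambda). \tag{9}$$

Take $F=-\rho'/r$ and $\omega(t)=\min_{r\le\lambda}\lambda^4F$, which is positive. The length $\lambda$ changes by a bounded factor during $[t-\lambda^2,t]$. Therefore (8) gives

$$g_j(r,t)\ge c_L\lambda^{-2}\min_{[t-\lambda^2,\,t]}\omega\qquad(r\le L\lambda). \tag{10}$$

It suffices to bound $\omega$ from below. If this is impossible, there are times $t_n\to t_c$ at which $\omega$ reaches record minima $\omega_n\to0$. We rescale by $\lambda(t_n)$ and move $t_n$ to $0$, so that $s\le1$. Let $P_n$ be the minimum point and $P_0$ the origin.

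By Sec. 2.3, the limit $s=s(t)$ is independent of $r$. For $j\in G_n$, we have $V_j-bs\to0$ and $\partial_t\ln\rho_j-dbs\to0$. The limiting density is therefore

$$d\,s(t)=\int e^{-db\vartheta(t)}\,d\nu_\infty,\qquad \vartheta(t)=\int_t^0s .$$

Since $s\ge(1+d|t|)^{-1}$, we have $\vartheta\to\infty$ as $t\to-\infty$. The composition then concentrates at the smallest value $b_\infty$ of $b$ on the support of $\nu_\infty$. The equation for $s$ becomes $\dot s=d(b_\infty+o(1))s^2$, so $db_\infty|t|s\to1$.

Fix a small $\varepsilon$ and let $J_n=\{j\in G_n:|b-b_\infty|<\varepsilon\}$. Then $\liminf\nu_n(J_n)>0$. There is a time $-\Theta_0$ such that, on any compact subset of $\{t\le-\Theta_0\}$, for large $n$ and $j\in J_n$,

$$|t|V_j=\frac1d+O(\varepsilon),\qquad |t|\,rV_j'=O(\varepsilon),\qquad |t|\,b\int_{J_n}\rho_k\,d\nu=1+O(\varepsilon).$$

Let $\chi$ be the first Dirichlet eigenfunction of $-\Delta$ in the unit ball, and put

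$$X=|t|^{-1-1/d}\,\chi\big(r/(L\sqrt{|t|})\big).$$

Its time derivative is $|t|^{-1}[(1+1/d)X+rX'/2]$. Now restrict the integral in (6) to $J_n$ and substitute $X$ for all the $g_k$, keeping $V_j$ fixed. The right-hand side becomes

$$|t|^{-1}\Big[\Big(1+\frac2d+O(\varepsilon)+O(L^{-2})\Big)X+\Big(\frac1d+O(\varepsilon)\Big)rX'\Big].$$

Since $X'\le0$ and $d>2$, the function $X$ is a subsolution for small $\varepsilon$ and large $L$, which we now fix.

At time $-\Theta$, with $\Theta$ large, we have $\lambda^2\asymp\Theta$. Equation (10) then gives $g_j\ge c\,\omega_n/\Theta$ for $r\le L\sqrt\Theta$. By comparison,

$$g_j\ge c\,\omega_n\Theta^{1/d}X\qquad(j\in J_n,\ -\Theta\le t\le-\Theta_0).$$

We apply (8) and integrate over $J_n$. This yields $\omega_n=F(P_n)\ge c\,\Theta^{1/d}\omega_n$ for large $n$, with $c$ independent of $\Theta$. Taking $\Theta$ large gives a contradiction, and (9) follows.

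### 3.2 The $r^{-2}$ envelope

We now show in four steps that

$$s\asymp\rho\asymp(r^2+\lambda^2)^{-1}. \tag{11}$$

*(a) Upper bound at short distances.* We use the eigenfunction method, as in [9]. Let $y$ be the average of $s$ over the ball of radius $r$, weighted by its first Dirichlet eigenfunction. This weight is radially decreasing, and $s\rho=ds^2+r(s^2)'/2$. Integrating (5) by parts gives

$$\dot y\ge\tfrac12b_0(d-2)y^2-Cr^{-2}y,\qquad y\ge s(r,t).$$

As $y$ stays finite before $t_c$, it follows that

$$r^2s\le C\qquad(r\le r_0). \tag{12}$$

With $r=R$, the same inequality shows that collapse occurs whenever the normalized inverse temperature $R^2s(R)$ exceeds a constant depending only on $d,m_0,b_0$.

*(b) An upper bound implies a lower bound.* Put $M=r^2s$ and $N=r^2\rho$, and suppose that $M\le C_1$ on $(0,r_1]$. By (4), $rN'\ge N(2-M)$. Hence $N(re^{-h})\le N(r)e^{C_1h}$ for $h\ge0$. Also $N\le dC_1$ and

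$$M(r)=\int_0^\infty e^{-(d-2)h}N(re^{-h})\,dh .$$

So whenever $N(r)$ is below a fixed threshold, we have $M(r)\le1$ and $N'(r)>0$. For $r\le\lambda$, Eq. (4) gives $\rho\ge de^{-1/2}\lambda^{-2}$. Therefore $\rho\ge c(r^2+\lambda^2)^{-1}$ on $[0,r_1]$.

*(c) Contrast at the scale $r_0$.* There is a small $x_1>0$ such that, near $t_c$,

$$B(x_1r_0,t)-B(r_0,t)\ge c\,r_0^{-2}. \tag{13}$$

As $B-b_0\rho$ is non-increasing in $r$, it suffices to prove this for $\rho$. If $\lambda\le x_1r_0$, then (b) and (12) give $\rho(x_1r_0)\ge c(x_1r_0)^{-2}$ and $\rho(r_0)\le Cr_0^{-2}$, which suffices for small $x_1$. If $\lambda>x_1r_0$, then $\lambda\asymp r_0$ and we use (9).

*(d) Upper bound at all distances.* For large $L$, the operator

$$m_0^{-1}\Delta-x\partial_x+c\,\mathbf 1_{x\le x_1}$$

has a positive principal Dirichlet eigenvalue $\kappa$ on $\{x<L\}$. This follows from its Rayleigh quotient, which has a Gaussian weight, tested on a cut-off constant.

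Given a small $r_1$, define $t_1$ by $Lr_0(t_1)=r_1$, and set

$$\beta_1(t)=\exp\int_{t_1}^tB(r_1,t')\,dt' .$$

By (5) and (13), $s/\beta_1$ is a supersolution for the evolution in $\tau$ generated by this operator on $\{x<L\}$. Initially, it is at least $s(r_1,t_1)$. Hence

$$s(r_0,t)\ge c\,e^{\kappa(\tau-\tau_1)}\beta_1(t)s(r_1,t_1)\ge c\,e^{\kappa(\tau-\tau_1)}s(r_1,t),$$

where the last step uses $\partial_ts\le sB$. Together with (12) and $dt=r_0^2d\tau$, this gives $\int_{t_1}^{t_c}s(r_1,t)\,dt\le C$. By (4) and (12), we conclude that $s(r_1,t)\le Cs(r_1,t_1)\le Cr_1^{-2}$ for all $t$.

Away from the origin, $s$ is bounded by mass conservation. Thus $r^2s\le C$ everywhere. With $s\le\lambda^{-2}$ and (b), this proves (11).

### 3.3 The core is not in equilibrium

We claim that, near $t_c$,

$$\partial_ts\ge c\,s^2\qquad(r\le R/2). \tag{14}$$

Take now $F=\partial_ts$ and $\omega(t)=\min_{r\le R/2}F/s^2$, which is positive by (8). Suppose that $\omega$ reaches record minima $\omega_n\to0$ at points $P_n=(r_n,t_n)$. By (8) and (11), $F$ stays bounded below on each annulus $r_1\le r\le R/2$ up to $t_c$. Hence $r_n\to0$. We rescale by $(r_n^2+\lambda(t_n)^2)^{1/2}$ and take $P_0=(1,0)$. If the rescaled $r_n$ tends to zero, $s$ is bounded near the origin. Thus Sec. 2.3 applies in all cases.

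The limit $s$ is independent of time, and $s\asymp\rho\asymp r^{-2}$ for $r\ge1$. For $j\in G_n$, we have $V_j\to0$ and $g_j-ms\to0$. The limiting density is therefore

$$\rho=\int e^{-m\Phi}\,d\nu_\infty,\qquad \Phi=\int_1^rys(y)\,dy . \tag{15}$$

Let $m_\infty$ be the smallest mass in the support of $\nu_\infty$. Appendix A shows that, as $r\to\infty$, the composition concentrates at $m_\infty$ and

$$m_\infty r^2s\to2,\qquad m_\infty r^2\rho\to2(d-2),\qquad r(r^2s)'\to0 .$$

Fix a small $\varepsilon$ and let $J_n=\{j\in G_n:|m-m_\infty|<\varepsilon\}$, so that $\liminf\nu_n(J_n)>0$. Restrict the integral in (7) to $J_n$ and substitute a common function $X$ for all the $V_k$. There is a radius $r_1\ge2$ such that, on any compact subset of $\{r\ge r_1\}$, for large $n$ and $j\in J_n$, the right-hand side becomes

$$a\Big[X''+\frac{d-1+O(\varepsilon)}{r}X'+\frac{2d-4+O(\varepsilon)}{r^2}X\Big]. \tag{16}$$

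Moreover, $F\ge\omega_ns^2$ at earlier times. Applying (8) at the scale $r$ gives

$$V_j\ge c_1\omega_nr^{-2}\qquad(r\ge r_1) \tag{17}$$

on compact sets for large $n$, with $c_1$ independent of the set.

Let $\chi(y)$ solve

$$\chi''+(d-1)y^{-1}\chi'+(2d-5)y^{-2}\chi=0,\qquad \chi(1)=0,\quad\chi'(1)=1 .$$

The solutions $y^{-k}$ correspond to $k^2-(d-2)k+2d-5=0$. For $d\le9$, the roots are complex and $\chi$ has a second zero. For $d\ge10$, both roots exceed $2$. Put $\theta=1+1/(4d-10)$. In both cases, for every $A>0$ there is a $\Lambda$, bounded away from $1$ independently of $A$, such that

$$\chi>0\ \text{ on }(1,\Lambda),\qquad A\Lambda^2\chi(\Lambda)^\theta\le1 .$$

For $X=\chi(r/r_1)^\theta$, the bracket in (16) without its error terms equals

$$\theta(\theta-1)r_1^{-2}\chi^{\theta-2}\chi'^2+X/(2r^2).$$

By Young's inequality, the full bracket is at least $X/(4r^2)$ when $\varepsilon$ is small, independently of $\Lambda$. Therefore

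$$c_1\omega_nr_1^{-2}A\,e^{\kappa(t+1)}X$$

is a subsolution on $r_1\le r\le\Lambda r_1$ for some small $\kappa\in(0,1]$. By (17), it lies below $V_j$ on the lateral boundary for $t\le-1$. It also lies below $V_j$ at a sufficiently early time.

By comparison, $V_j\ge cA\omega_nX$ for $j\in J_n$ and $-2\le t\le-1$. Applying (8) and integrating over $J_n$ gives $F(P_n)\ge cA\omega_n$, with $c$ independent of $A$. But $F(P_n)\le C\omega_n$. This contradiction proves (14).

Integrating (14) at $r=0$ gives $\lambda\asymp r_0$, so Theorem 1 follows from (11). In addition, (8), (9) and (14) give, near $t_c$,

$$r_0^2g_j\ge c_L,\qquad r_0^2V_j\ge c_L\qquad(x\le L). \tag{18}$$

## 4 Self-similar collapse and segregation

From now on, we assume that $*$ belongs to the support of $\nu$. In other words, the largest mass and the smallest friction are reached together. This covers any spectrum in which the friction does not increase with the mass. For two species, it means $\mu\ge1$ and $\zeta\le1$, which includes the parameters of the time-dependent simulations of [11].

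Derivatives now refer to $x$, with $x\le Re^\tau$. We set $S=r_0^2s$, $\hat g_j=r_0^2g_j$ and $\hat V_j=r_0^2V_j$, leaving $s_j$ and $\rho_j$ unscaled. Then $S\asymp(1+x^2)^{-1}$ and

$$\partial_\tau s_j=\mathcal A_j[S]s_j,\qquad \mathcal A_j[S]=a\Delta+(bS-1)x\partial_x+dbS . \tag{19}$$

The explicit one-species profile and its density are

$$S_0=\frac4{d-2+x^2},\qquad \varrho_0=xS_0'+dS_0=\frac{4(d-2)(d+x^2)}{(d-2+x^2)^2}.$$

The operator $\mathcal A_j[S_0]$ is self-adjoint for the scalar product $\langle\cdot,\cdot\rangle$ with weight

$$\varpi_j=x^{d+1}(d-2+x^2)^{2m}e^{-x^2/2a}.$$

Up to sign, it is conjugate to a Schrödinger operator with a quadratically growing potential, so its spectrum is discrete. Let $\alpha_j$ be its largest eigenvalue, which is simple. Let $\varphi_j>0$ be the eigenfunction with $\varphi_j(0)=1$. The equation $\mathcal A_j[S_0]\varphi_j=\alpha_j\varphi_j$ is the scaling equation found in [11]. In particular, $\alpha_*=2$ and $\varphi_*=S_0/S_0(0)$. We measure the distance to $*$ by $\delta_j=(1-m)+(1-b)$.

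**Theorem 2.** *As $t\to t_c$, locally uniformly in $x$,*

$$r_0^2\rho(r_0x,t)\to\varrho_0(x),\qquad \frac{\rho_j(r_0x,t)}{\rho_j(0,t)}\to\varphi_j+\frac xd\varphi_j' .$$

*For some $\kappa>0$, we have $0<\alpha_j\le2-\kappa\delta_j$, and*

$$\rho_j(0,t)=(t_c-t)^{-\alpha_j/2+o(1)} .$$

*As $r\to0$, the final densities satisfy $\rho(r,t_c)\sim4(d-2)r^{-2}$ and $\rho_j(r,t_c)=r^{-\alpha_j+o(1)}$.*

### 4.1 Selection of the dominant species

By (19), the ratio $Z_j=s_j/s_*$ obeys

$$\partial_\tau Z_j=a\Delta Z_j+HxZ_j'-qZ_j, \tag{20}$$

where

$$H=bS-1+\frac{2as_*'}{xs_*}\le S-1,\qquad q=\big[a(1-m)\hat g_*+(1-b)\hat V_*\big]\frac{\rho_*}{s_*}.$$

By (4) and (18), we have $0\le q\le C\delta_jS$ everywhere and $q\ge c_L\delta_j$ for $x\le L$. On the wall, and at a fixed late time, $Z_j\asymp1$.

The function $ce^{-C\delta_j\tau}$ is a subsolution of (20). Since $x^2S\le C$, the function $e^{-\theta\tau}(1+\theta x^2)$, with $0\le\theta\le1$, is a supersolution as soon as $q\ge\theta(C-x^2)$. This holds for $\theta=\kappa\delta_j$ with $\kappa$ small. On the wall, this supersolution is bounded below, because $e^{\theta\tau}\le1+\theta e^{2\tau}$. Therefore

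$$ce^{-C\delta_j\tau}\le Z_j(0,\tau)\le Ce^{-\kappa\delta_j\tau}. \tag{21}$$

The composition at the centre is the probability measure $d\pi_\tau=s_j(0,\tau)\,d\nu/s(0,\tau)$. Every neighbourhood of $*$ has positive $\nu$-measure, so (21) implies

$$\bar\delta(\tau)=\int\delta_j\,d\pi_\tau\to0 .$$

Integrating (19) over the species, we obtain

$$\partial_\tau S=\Delta S+(S-1)xS'+(dS-2)S+E, \tag{22}$$

$$E=-S(0,\tau)\int\big[(a-1)\hat g_j+(1-b)S\big]\frac{\rho_j}{s_j(0,\tau)}\,d\pi_\tau,\qquad |E|\le C\bar\delta . \tag{23}$$

### 4.2 The profile of the total density

Let $\Omega$ be the set of local limits of $S(x,\tau_n+\tau)$ as $\tau_n\to\infty$. It is compact in $C^\infty_{\rm loc}$ and invariant under time translations. Its elements solve (22) with $E=0$ for all real $\tau$. We show that $\Omega=\{S_0\}$.

For $S\in\Omega$, put

$$z=x^2,\qquad p=\partial_z(1/S),\qquad W=(\partial_\tau S+xS'+2S)/S^2 .$$

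In the original variables, $W=-\partial_t(1/s)$. By (4) and (14), $c\le W\le d$. By (18), $\Delta S\le-c_L$ for $x\le L$, and hence $p\ge c_L$ there. The equation for $S$ reads

$$W=d-2(d+2)p-4z\partial_zp-2zSp(1-4p). \tag{24}$$

We differentiate it in the original variables with respect to $r^2$ and to $t$. With $\tilde\Delta=\partial_x^2+(d+3)x^{-1}\partial_x$, this gives

$$\partial_\tau p=\tilde\Delta p+[S(1-8p)-1]xp'+2S(1-zSp)\,p(1-4p), \tag{25}$$

$$\partial_\tau W=\Delta W+[S(1-8p)-1]xW'+2zS^2p(4p-1)W . \tag{26}$$

*First, $p\ge1/4$.* We compare $p$ with $h(\tau)-\varepsilon x^2$, where $h$ increases at speed $\varepsilon/2$ from $A\varepsilon$ to $1/4-A\varepsilon$. The constant $A$ is large, and $\varepsilon$ is then small enough for $p$ to start strictly above this barrier.

At a first contact point, we use an observation from [9]. The barrier decreases with $z$, so integrating $p$ from the origin gives $1/S\ge1/S(0)+zp$. Thus $1-zSp\ge S/S(0)$. At this point, (25) implies

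$$\frac\varepsilon2\ge\varepsilon(2x^2-C_0)+\frac{2S^2}{S(0)}\,p(1-4p).$$

Let $2L^2=C_0+1$. For $x\ge L$, the right-hand side is at least $\varepsilon$. For $x\le L$, we have $p(1-4p)\ge(A-L^2)\varepsilon/2$, so it is again at least $\varepsilon$ if $A$ is large. There is therefore no contact. As the starting time is arbitrary, $p\ge1/4-A\varepsilon-\varepsilon x^2$ at all times. We let $\varepsilon\to0$.

*Second, $p=1/4$.* The last term of (26) is now non-negative. Choose $L$ so that $S\le1/2$ and $x^2\ge2(d+2)+1$ for $x\ge L$. Let $W_0$ be the infimum of $W$ over $\Omega$, all $\tau$ and $x\le L$. It is attained, by compactness.

For $x\ge L$ and $\tau\le\tau_1$, the function $W_0+\varepsilon(\tau-\tau_1)-\varepsilon x^2$ is a subsolution of (26) without its last term. It is negative at early times and at large $x$, and it lies below $W$ at $x=L$. Letting $\varepsilon\to0$ shows that $W\ge W_0$ everywhere.

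For an element of $\Omega$ attaining $W_0$, the strong maximum principle makes $W$ constant in the past. Then (26) forces $p=1/4$, and (24) gives $W_0=(d-2)/2$.

For an arbitrary element of $\Omega$, Eq. (24) at the origin now yields

$$W_0\le W(0,\tau)=d-2(d+2)p(0,\tau)\le W_0 .$$

The strong maximum principle applies again, so $p\equiv1/4$. Hence $1/S=x^2/4+v(\tau)$, with $\dot v=2v-(d-2)/2$. Since $v$ is bounded, $S=S_0$.

We have proved that $S\to S_0$ in $C^\infty_{\rm loc}$. The convergence is also uniform in $x$, because $S\le C/x^2$.

### 4.3 The profiles of the slaved species

Let $j_n\to j$ and $\tau_n\to\infty$. By (4) and interior estimates, a subsequence of $s_{j_n}(x,\tau_n+\tau)/s_{j_n}(0,\tau_n)$ converges to a positive solution $U$ of $\partial_\tau U=\mathcal A_j[S_0]U$, defined for all $\tau$. We have $U\le U(0,\tau)$ everywhere and $U\ge cU(0,\tau)$ for $x\le1$. Hence

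$$\langle U,U\rangle^{1/2}\le C\langle U,\varphi_j\rangle=C'e^{\alpha_j\tau}.$$

Letting $\tau\to-\infty$ eliminates all the other eigenmodes. Therefore

$$\frac{s_{j_n}(x,\tau_n+\tau)}{s_{j_n}(0,\tau_n)}\to e^{\alpha_j\tau}\varphi_j(x)\qquad\text{in }C^\infty_{\rm loc}. \tag{27}$$

This gives the profiles in Theorem 2 and shows that $\partial_\tau\ln\rho_j(0,\tau)\to\alpha_j$. It also shows that $\varphi_j$ depends continuously on $j$, with $\varphi_j\le1$ and $0<x\varphi_j'+d\varphi_j\le d$. The bounds on $\alpha_j$ follow from (18) and (21).

We reach the final densities by the argument used for one species in [10]. Regularity at the scale $r$ gives $|\partial_t\ln\rho_j|\le Cr^{-2}$ near the singularity. Thus $\rho_j(r,t_c)$ exists, and it differs by a factor $e^{O(L^{-2})}$ from its value at the time when $r_0=r/L$.

Let $h_j(r)$ be the central density $\rho_j(0,t)$ at the time when $r_0=r$. By (27), the upper and lower limits of $\rho_j(r,t_c)/h_j(r)$ as $r\to0$ both lie within a factor $e^{O(L^{-2})}$ of $L^{\alpha_j}[\varphi_j(L)+L\varphi_j'(L)/d]$. Since $L$ is arbitrary,

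$$\rho_j(r,t_c)\sim C_jh_j(r),\qquad 0<C_j<\infty . \tag{28}$$

For the total density, the same argument gives $r^2\rho(r,t_c)\to\lim_{L\to\infty}L^2\varrho_0(L)=4(d-2)$. This completes the proof of Theorem 2.

## 5 Corrections to scaling

For a continuous spectrum, we take a friction proportional to $m^{-\sigma}$, with $\sigma\ge0$. Thus $\nu$ is carried by the curve $b=m^\sigma$, which we assume to lie in $K$, and we label the species by $m$. Equal frictions correspond to $\sigma=0$, and Stokes drag on compact spheres to $\sigma=2/3$. We define

$$q_0=\frac{2(d-2)(d+2+x^2)}{(d-2+x^2)^2}+\frac{2\sigma(d-2)}{d-2+x^2},\qquad \gamma=\frac{\int_0^\infty q_0\,x^{d+1}e^{-x^2/2}dx}{\int_0^\infty x^{d+1}e^{-x^2/2}dx}>0 . \tag{29}$$

In the notation of [11], $\gamma=\alpha_\mu+\sigma\alpha_\zeta$.

**Theorem 3.** *(i) Suppose that $*$ is an isolated point of the support of $\nu$, as in a finite mixture. Then, with positive finite constants,*

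$$\rho_j(0,t)\sim C_j'(t_c-t)^{-\alpha_j/2},\qquad \rho_j(r,t_c)\sim C_j''r^{-\alpha_j}.$$

*(ii) Suppose that $b=m^\sigma$ and that $\nu\{m\ge1-\theta\}\sim A\theta^\beta$ as $\theta\to0$, with $A,\beta>0$. Under $\pi_\tau$, the variable $y=\gamma\tau(1-m)$ converges, with all its moments, to the law $y^{\beta-1}e^{-y}dy/\Gamma(\beta)$. The heaviest particles satisfy*

$$\rho_*(0,t)\sim\frac{2d}{(d-2)A\,\Gamma(\beta+1)}\;\frac{\big(\frac\gamma2|\ln(t_c-t)|\big)^\beta}{t_c-t}. \tag{30}$$

*The function $\alpha(m)$ is differentiable, with $\alpha'(1)=\gamma$. For every $m$,*

$$\rho_m(0,t)=\frac{|\ln(t_c-t)|^{\,n(m)+o(1)}}{(t_c-t)^{\alpha(m)/2}},\qquad \rho_m(r,t_c)=\frac{|\ln r|^{\,n(m)+o(1)}}{r^{\alpha(m)}},$$

*where*

$$n(m)=\beta\,\frac{m\,\alpha'(m)}{\alpha'(1)} . \tag{31}$$

### 5.1 Response of the total density to the composition

The deviation $D=S-S_0$ obeys

$$\partial_\tau D=\Delta D+(S-1)xD'+(dS+\varrho_0-2)D+E, \tag{32}$$

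with $D=O(e^{-2\tau})$ on the wall. Replacing $S$ by $S_0$ gives the linearized operator $\mathcal L=\mathcal A_*[S_0]+\varrho_0-2$. Appendix B provides $\kappa_0\in(0,1)$ with the following property: a solution of $\partial_\tau D=\mathcal LD$, defined for all $\tau$ and bounded by $Ce^{\kappa_0|\tau|}$, vanishes identically.

Let $h(\tau)>0$ satisfy $|\dot h|\le\kappa_0h$ and $\bar\delta\le h$ for $\tau\ge\tau_0$. We claim that

$$\sup_x|D|\le Ch . \tag{33}$$

Choose $L$ so that $dS+\varrho_0-2\le-1$ for $x\ge L$. For $\varepsilon>0$, let $M_\varepsilon$ be the supremum of $|D|/(h+\varepsilon)$ over $x\le L$ and $\tau\ge\tau_0$. It is finite. The maximum principle on $x\ge L$ gives

$$|D|\le C(1+M_\varepsilon)(h+\varepsilon)$$

everywhere. Suppose that $M_\varepsilon\to\infty$ as $\varepsilon\to0$. Choose times $\tau_\varepsilon$ at which half the supremum is reached; they tend to infinity. The functions

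$$D(x,\tau_\varepsilon+\tau)\big/\big[M_\varepsilon(h(\tau_\varepsilon)+\varepsilon)\big]$$

are bounded by $Ce^{\kappa_0|\tau|}$, and their forcing terms tend to zero. By interior estimates, a subsequence converges to a nonzero solution of $\partial_\tau D=\mathcal LD$. This contradicts Appendix B and proves (33).

To transfer this estimate to the species, we define

$$I_j=e^{-\alpha_j\tau}\int_0^{Re^\tau}s_j\varphi_j\varpi_j\,dx .$$

By (27) and dominated convergence, $I_j\sim\langle\varphi_j,\varphi_j\rangle e^{-\alpha_j\tau}s_j(0,\tau)$. Since $(\mathcal A_j[S]-\mathcal A_j[S_0])s_j=bD\rho_j$, integration by parts gives

$$\frac{d\ln I_j}{d\tau}=b\,\frac{\int D\rho_j\varphi_j\varpi_j\,dx}{\int s_j\varphi_j\varpi_j\,dx}+O(e^{-\tau}). \tag{34}$$

The error comes from the wall, where the Gaussian weight is doubly exponentially small.

### 5.2 The discrete case

If $*$ is isolated, (21) shows that $\bar\delta$ decays exponentially. By (33), so does $\sup|D|$. The right-hand side of (34) is then integrable, and $I_j$ has a positive finite limit. Together with (28), this proves Theorem 3(i).

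### 5.3 The mass distribution in the core

We now assume the hypotheses of Theorem 3(ii). Put $\theta=1-m$ and $Y=\ln Z_m$. Equation (20) becomes

$$\partial_\tau Y=a(\Delta Y+Y'^2)+HxY'-q . \tag{35}$$

As $\theta\to0$ and $\tau\to\infty$, we have

$$H\to-1,\qquad \frac q\theta\to\frac{(\sigma-1)\Delta S_0}{S_0}+\sigma\varrho_0=q_0 .$$

Locally, this follows from (27) and $2S_0'=-xS_0^2$. The limits are uniform in $x$, because $H+1$, $q/\theta$ and $q_0$ are all $O(x^{-2})$.

As in the weak asymmetry expansion of [11], we solve $\Delta\psi-x\psi'=q_0-\gamma$ by

$$\psi'(x)=-x^{-d-1}e^{x^2/2}\int_x^\infty(q_0-\gamma)\,y^{d+1}e^{-y^2/2}dy .$$

The choice (29) of $\gamma$ makes $\psi$ regular at the origin. Both $(1+x)\psi'$ and $\Delta\psi$ are bounded.

Given $\varepsilon\in(0,1)$, take $\tau_1$ large and $\theta$ small, and consider

$$Y_\pm=\theta\Big[\psi-\gamma(\tau-\tau_1)\pm\varepsilon\big(x^2+C_1(\tau-\tau_1)\big)\Big]\pm e_\theta .$$

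Here $e_\theta$ is the supremum of $|Y|+\theta|\psi|$ over $x\le Re^{\tau_1}$ at time $\tau_1$. It tends to zero with $\theta$, by continuity in $m$.

We substitute $Y_\pm$ in the right-hand side of (35). The linear terms in $\psi$, together with $-q$, give $-\theta\gamma$ up to an error of at most $\theta\varepsilon$. The linear terms in $x^2$ give $\pm\theta\varepsilon[2a(d+2)+2Hx^2]$, with $H\le-1/2$. The quadratic term lies between $0$ and $\theta\varepsilon(1+x^2)$ when $\theta$ is small. Thus $Y_+$ is a supersolution and $Y_-$ a subsolution, for a constant $C_1$ independent of $\varepsilon$.

On the wall, $Y$ is constant, and $\varepsilon R^2e^{2\tau}$ dominates $|\psi|+\gamma\tau$. Hence $Y_-\le Y\le Y_+$. Since $\varepsilon$ is arbitrary,

$$Z_m(0,\tau)=e^{-y+o(1)}\qquad\text{uniformly for bounded }y=\gamma\tau(1-m).$$

For large $y$, Eq. (21) gives $Z_m(0,\tau)\le Ce^{-cy}$. The hypothesis on $\nu$ then implies, for all $k\ge0$,

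$$(\gamma\tau)^\beta\int y^kZ_m(0,\tau)\,d\nu\to A\beta\,\Gamma(\beta+k).$$

This proves the convergence to the Gamma law, a limit that also arises in Kingman's model of selection and mutation [16]. Taking $k=0$ and using $\rho(0,t)\sim2d/[(d-2)(t_c-t)]$ gives (30).

### 5.4 The logarithmic exponents

We now know that $\bar\delta=O(1/\tau)$, so (33) shows that $\tau D$ is bounded. Equations (23) and (27), together with $\tau\int(1-m)\,d\pi_\tau\to\beta/\gamma$, give

$$\tau E\to-\frac\beta\gamma\,q_0S_0\qquad\text{locally uniformly.}$$

A pure gas of particles of mass $k$ has the profile

$$S^{(k)}(x)=k^{-\sigma}S_0\big(k^{(1-\sigma)/2}x\big),\qquad \mathcal A_k[S^{(k)}]S^{(k)}=2S^{(k)} .$$

Differentiating at $k=1$, we find that the bounded function $\Sigma=-\partial_kS^{(k)}|_{k=1}$ satisfies $\mathcal L\Sigma=q_0S_0$. By (32), any limit of time translates of $\tau D-(\beta/\gamma)\Sigma$ is a bounded solution of the homogeneous linearized equation, defined for all times. It vanishes by Appendix B. Hence $\tau D\to(\beta/\gamma)\Sigma$ locally uniformly, and (34) gives

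$$\tau\frac{d\ln I_m}{d\tau}\to\frac\beta\gamma\,\Xi(m),\qquad \Xi(m)=b\,\frac{\langle\Sigma\,(x\varphi_m'+d\varphi_m),\varphi_m\rangle}{\langle\varphi_m,\varphi_m\rangle}. \tag{36}$$

It remains to evaluate $\Xi$. By scaling, $\tilde\varphi(x)=\varphi_{m/k}(k^{(1-\sigma)/2}x)$ is an eigenfunction of $\mathcal A_m[S^{(k)}]$ with eigenvalue $\alpha(m/k)$. Pairing this equation with $\varphi_m$, we get

$$[\alpha(m/k)-\alpha(m)]\,\langle\tilde\varphi,\varphi_m\rangle=b\,\big\langle(S^{(k)}-S_0)(x\tilde\varphi'+d\tilde\varphi),\varphi_m\big\rangle .$$

We divide by $1-k$ and let $k\to1$, using the bounds and the continuity obtained in Sec. 4.3. This shows that $\alpha$ is differentiable, one-sidedly at the endpoints, and that $\Xi(m)=m\alpha'(m)$.

For $m=1$, self-adjointness and $\mathcal A_*[S_0]S_0=2S_0$ give

$$\langle\varrho_0\Sigma,S_0\rangle=\langle\mathcal L\Sigma,S_0\rangle=\langle q_0S_0,S_0\rangle=\gamma\langle S_0,S_0\rangle .$$

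The last equality holds because $S_0^2\varpi_*$ is proportional to $x^{d+1}e^{-x^2/2}$. Thus $\alpha'(1)=\gamma$. Integrating (36) and using (28) proves (31). In particular, $n(1)=\beta$, in agreement with (30). This completes the proof of Theorem 3.

## 6 Conclusion

For initial data satisfying (2), a collapsing mixture has the self-similar rate and an $r^{-2}$ envelope in every dimension $d\ge3$, whatever its spectrum in $K$. When the heaviest particles have the smallest friction, the segregation predicted in [11] is proved, however small their initial share of the mass.

A continuous spectrum behaves differently from a finite mixture. The total density has the same limit, but the mean mass in the core approaches its maximum only logarithmically:

$$1-\int m\,d\pi_\tau\sim\frac{2\beta}{\gamma\,|\ln(t_c-t)|}.$$

This slow drift produces the logarithmic factors of Theorem 3. Their exponents (31) are fixed by the two-species function $\alpha(m)$ and the edge exponent $\beta$ of the spectrum.

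We have not determined the dominant species when the heavier particles have the larger friction; only Theorem 1 applies in that case. Non-spherical data, data violating (2) and unbounded spectra also remain to be treated.

## Appendix A: The multi-species Emden equation at large distances

Consider the equilibrium (15). The quantities $M=r^2s$ and $N=r^2\rho$ stay between positive constants for $r\ge1$, so $\Phi\to\infty$. The local composition, proportional to $e^{-m\Phi}d\nu_\infty$, therefore concentrates at $m=m_\infty$. Its mean mass $\bar m(r)$ tends to $m_\infty$.

With a dot for $d/d\ln r$, we have

$$\dot M=N-(d-2)M,\qquad \dot N=N(2-\bar mM).$$

Any limit of translates in $\ln r$ solves this system with $\bar m=m_\infty$ on the whole line, and stays in a compact subset of $\{M,N>0\}$. Put $M_\infty=2/m_\infty$ and $N_\infty=(d-2)M_\infty$. Along such a solution,

$$\frac{d}{d\ln r}\Big[\frac{m_\infty}2(M-M_\infty)^2+N-N_\infty\ln N\Big]=-(d-2)m_\infty(M-M_\infty)^2 .$$

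By LaSalle's principle, the solution tends to $(M_\infty,N_\infty)$ as $\ln r\to-\infty$. This point is the strict minimum of the non-increasing bracket, so the solution is constant. Hence $(M,N)\to(M_\infty,N_\infty)$ and $\dot M\to0$ as $r\to\infty$.

## Appendix B: Absence of neutral modes

The operator $\mathcal L$ is self-adjoint for the weight $\varpi_*$ and has discrete spectrum. Choose $\kappa_0\in(0,1)$ smaller than the modulus of every nonzero eigenvalue. Suppose that $\partial_\tau D=\mathcal LD$ for all $\tau$ and that $|D|\le Ce^{\kappa_0|\tau|}$. Projection on the eigenfunctions shows that $D$ is independent of $\tau$. Thus $D$ is bounded and $\mathcal LD=0$. By interior estimates, its derivatives grow at most polynomially.

We remove the time-translation mode by a differentiation, in the spirit of the factorization used in [5]. Linearizing (25) at $p=1/4$, we find that $P=\partial_z(D/S_0^2)$ satisfies

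$$\tilde\Delta P-(S_0+1)xP'-2\,\partial_z(zS_0)\,P=0 .$$

Multiply by $P\,x^{d+3}S_0^2e^{-x^2/2}$ and integrate. Since $\partial_z(zS_0)>0$, we obtain $P=0$. Hence $D$ is a multiple of $S_0^2$. But $\mathcal LS_0^2=2S_0^2$, so $D=0$.

## References

[1] P.-H. Chavanis, C. Rosier, C. Sire, Phys. Rev. E **66**, 036105 (2002).

[2] C. Sire, P.-H. Chavanis, Phys. Rev. E **66**, 046133 (2002).

[3] W. Jäger, S. Luckhaus, Trans. Am. Math. Soc. **329**, 819 (1992).

[4] M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel, S. C. Venkataramani, Nonlinearity **12**, 1071 (1999).

[5] I. Glogić, B. Schörkhuber, arXiv:2209.11206.

[6] C. Collot, K. Zhang, arXiv:2406.11358.

[7] I. A. Guerra, M. A. Peletier, Nonlinearity **17**, 2137 (2004).

[8] Y. Giga, N. Mizoguchi, T. Senba, Arch. Ration. Mech. Anal. **201**, 549 (2011).

[9] P. Souplet, M. Winkler, Commun. Math. Phys. **367**, 665 (2019), arXiv:1802.03093.

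[10] L. D. Chabi, P. Souplet, arXiv:2601.14469.

[11] J. Sopik, C. Sire, P.-H. Chavanis, Phys. Rev. E **72**, 026105 (2005), arXiv:cond-mat/0503251.

[12] E. E. Espejo, A. Stevens, J. J. L. Velázquez, Analysis **29**, 317 (2009).

[13] P. Biler, E. E. Espejo, I. Guerra, Commun. Pure Appl. Anal. **12**, 89 (2013).

[14] G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).

[15] D. G. Aronson, Ann. Scuola Norm. Sup. Pisa **22**, 607 (1968).

[16] S. Dereich, P. Mörters, Acta Appl. Math. **127**, 17 (2013).
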